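\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A (\cite{As})}
\newtheorem*{thmAone}{Theorem A1 (\cite{As})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dg}{\dot\gamma}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Positive magnetic Ricci curvature and closed magnetic geodesics: a direct minimax proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Assenza states that, on a closed manifold, an energy level below the Ma\~n\'e critical value carries a contractible closed magnetic geodesic whenever its magnetic Ricci curvature is positive. We give a short, self-contained proof which never leaves the given energy level. If no such orbit exists, then the action of each loop near the top of a sweepout can be lowered either to first order, or to second order on each of its two halves. Using the two halves alternately, we push the whole sweepout below the minimax value in one step. No monotonicity argument, gradient flow, Morse index estimate or transversality is needed, and a single minimax class serves for all magnetic forms.
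\end{abstract}

\section{Introduction and results}

\subsection{Closed magnetic geodesics with prescribed energy}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq2$ and let $\sigma$ be a closed $2$-form on $M$. The triple $(M,g,\sigma)$ is called a \emph{magnetic system}, and its Lorentz operator is the antisymmetric endomorphism $\Omega$ given by $\langle v,\Omega w\rangle=\sigma(v,w)$. \emph{Magnetic geodesics} are the solutions of
\[
\nabla_{\dg}\dg=\Omega\dg .
\]
Their energy $\frac12|\dg|^2$ is constant, and we look for periodic ones with a given energy $k>0$.

Suppose that $\sigma$ is \emph{weakly exact}, meaning that its lift to the universal cover is exact or, equivalently, that it integrates to zero over every $2$-sphere. A contractible $H^1$ loop $\gamma$ with period $T$ and capping disk $D$ then has a well-defined action
\[
\mathcal A_k(\gamma)=\int_0^T\Big(\frac12|\dg|^2+k\Big)\dd t+\int D^*\sigma .
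\]
The \emph{Ma\~n\'e critical value} $c$ is the infimum of those $k\geq0$ for which $\mathcal A_k\geq0$ on all such loops. For all other magnetic forms one puts $c=+\infty$.

Contractible closed magnetic geodesics exist for almost every $k\in(0,c)$. This was proved in increasing generality by Contreras \cite{Con}, Merry \cite{Mer}, and Asselle and Benedetti \cite{AB}. All three use Struwe's monotonicity argument \cite{Str} to bound the periods along a minimax sequence. For symplectic $\sigma$, Ginzburg and G\"urel \cite{GG} and Usher \cite{Ush} reached every small energy by Floer theory. Assenza then weakened the assumption on $\sigma$.

\begin{thmAone}
If $\sigma$ has no zeros, then every sufficiently small $k>0$ is the energy of a contractible closed magnetic geodesic.
\end{thmAone}

This is a consequence of the curvature criterion which is the subject of this paper.

\subsection{Magnetic curvature}

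Following \cite{As}, for orthonormal vectors $v,w$ set
\begin{equation}\label{sec}
\Sec^\Omega_k(v,w)=2k\langle R(w,v)v,w\rangle-\sqrt{2k}\,\langle(\nabla_w\Omega)v,w\rangle+\frac34\langle w,\Omega v\rangle^2+\frac14|\Omega w|^2 .
\end{equation}
The \emph{magnetic Ricci curvature} is the trace $\Ric^\Omega_k(v)=\sum_{i=1}^{n-1}\Sec^\Omega_k(v,e_i)$, where $e_1,\dots,e_{n-1}$ is an orthonormal basis of $v^\perp$.

\begin{thmA}
Let $(M,g,\sigma)$ be a magnetic system, let $k\in(0,c)$, and suppose that $\Ric^\Omega_k>0$. Then there is a contractible closed magnetic geodesic with energy $k$. Its period can be taken to be at most $2\pi\sqrt{(n-1)/\kappa}$, where $\kappa=\min\Ric^\Omega_k$.
\end{thmA}

The period bound is the one implicit in \cite{As}, written for the trace rather than the average of the sectional curvatures. It is attained on a flat $2$-torus with its area form.

The use of a Ricci-type curvature in this problem goes back to Bahri and Taimanov \cite{BT}. They treated exact forms under a stronger hypothesis, by perturbing the functional and bounding the length of a critical point by its Morse index. The proof of Theorem~A in \cite{As} applies Struwe's argument on the Hilbert manifold of loops to find orbits at nearby energies. It bounds their index by means of adapted charts and transversality, converts this into a period bound, and passes to the limit. The minimax and index arguments are carried out twice, according to whether $\sigma$ is weakly exact. Assenza and Testolina \cite{AT} follow the same scheme, allowing a potential and the endpoint $k=c$. Recently Assenza, Benedetti and Macarini \cite{ABM} extended Theorem~A1 to all $\sigma\not\equiv0$ and localized the orbits. Their argument concerns low energies, and combines the positivity of $\Ric^\Omega_k$ with a two-Lyapunov-function method of Abbondandolo and Majer. We do not reprove their results.

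Our contribution is a simpler proof of Theorem~A. The earlier proofs of this theorem first produce critical points of nearby problems and then estimate their length. We apply the Bonnet--Myers argument directly to the loops of a sweepout. A long loop which is almost critical can be lowered by a definite amount on its first half, and also on its second half. These two deformations do not interact, so along the sweepout we can pass from one to the other without losing the gain.

The alternation between disjoint regions is modelled on the combinatorial argument of Almgren and Pitts for minimal surfaces \cite{Pit,CD}. Second-order information on minimax sequences, in an abstract setting, is the subject of \cite{FG}. The mountain-pass geometry in Lemma~\ref{minimax} is a variant of the one in \cite{Con,AB}, and the completion of the square and the twisted parallel transport in Lemma~\ref{myers} come from \cite{As}. We prove all of these in the form we need, and no result of the papers just cited is used.

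\subsubsection*{Plan of the paper}
Section~\ref{pre} contains a Taylor estimate for the action which is uniform in the length of the loop. In Section~\ref{curv} we use the curvature to find directions of descent. In Section~\ref{proof} we define the minimax value and glue these directions together to prove Theorem~A (and Theorem~A1).

\section{Preliminaries}\label{pre}

\subsection{Normalization of the energy}

Replace $\sigma$ by $\sigma/\sqrt{2k}$ and each curve $\gamma(t)$ by $\gamma(t/\sqrt{2k})$. Magnetic geodesics with energy $k$ become magnetic geodesics with unit speed, periods are multiplied by $\sqrt{2k}$, and both $c$ and the curvature \eqref{sec} are divided by $2k$. So for Theorem~A we may assume $k=\frac12<c$. We drop the index $k$ from the curvatures and put
\[
a=\pi\sqrt{(n-1)/\kappa}.
\]
We must find a contractible closed magnetic geodesic with unit speed and period at most $2a$. Below, $L$ denotes length, and a dot over a vector field along a curve denotes its covariant derivative.

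\subsection{Variations of a loop}

Let $\gamma:\R/T\Z\to M$ be smooth with $|\dg|\leq1$. A \emph{variation} of $\gamma$ is a pair $\xi=(V,h)$, where $V$ is a smooth vector field along $\gamma$ and $h$ is a smooth function on $\R/T\Z$. We use the norm $\|\xi\|^2=\int_0^T(|\xi|^2+|\dot\xi|^2)\dd t$, which satisfies
\begin{equation}\label{sobolev}
\sup|\xi|^2\leq\frac1T\int_0^T|\xi|^2\dd t+2\int_0^T|\xi||\dot\xi|\dd t\leq\Big(1+\frac1T\Big)\|\xi\|^2 .
\end{equation}
The field $V$ moves the loop along the cylinder $\Gamma(r,t)=\exp_{\gamma(t)}(rV(t))$, $r\in[0,1]$. The function $h$ is a pointwise version of the usual variation of the period. It enters through the inequality $x\leq\frac12(e^{-h}x^2+e^h)$, which bounds length by a smooth expression. Define
\begin{align}
\eta_\gamma(\xi)&=\int_0^T\Big\{\langle\dg,\dot V\rangle+\langle\Omega\dg,V\rangle+\frac h2\big(1-|\dg|^2\big)\Big\}\dd t,\label{first}\\
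Q_\gamma(\xi)&=\int_0^T\Big\{|\dot V|^2-\langle\Omega V,\dot V\rangle-2h\langle\dg,\dot V\rangle+\frac{h^2}2\big(1+|\dg|^2\big)\nonumber\\
&\hspace{4cm}-\langle R(V,\dg)\dg,V\rangle+\langle(\nabla_V\Omega)\dg,V\rangle\Big\}\dd t .\label{second}
\end{align}
We also write $Q_\gamma(\cdot,\cdot)$ for the associated symmetric bilinear form. It vanishes on pairs of variations with disjoint supports.

\begin{lemma}\label{taylor}
For each $\ell>0$ there is $C>0$ with the following property. If $T\geq\ell$ and $|\dg|\leq1$, then $|Q_\gamma(\xi,\zeta)|\leq C\|\xi\|\|\zeta\|$ for all variations $\xi,\zeta$. Moreover, if $\|\xi\|\leq1$, then
\begin{equation}\label{expansion}
L(\Gamma(1,\cdot))+\int\Gamma^*\sigma\ \leq\ T+\eta_\gamma(\xi)+\frac12Q_\gamma(\xi)+C\|\xi\|^3 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{second}. For the second, fix $t$ and put $p(r)=\Gamma(r,t)$. Then $J=\partial_t\Gamma(\cdot,t)$ is the Jacobi field along the geodesic $p$ with $J(0)=\dg$ and $J'(0)=\dot V$. The left side of \eqref{expansion} is at most $\int_0^TF\dd t$, where
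\[
F=\frac12\big(e^{-h}|J(1)|^2+e^h\big)+\int_0^1\langle p',\Omega J\rangle\dd r .
\]
Here $F$ is a smooth function of $(\dg,\xi,\dot V)$ which depends only on $(M,g,\sigma)$, and it is a polynomial of degree at most two in $\dot V$. Multiplying $(\xi,\dot V)$ by $\lambda$ turns it into
\[
\frac12\big(e^{-\lambda h}|J(\lambda)|^2+e^{\lambda h}\big)+\int_0^\lambda\langle p',\Omega J\rangle\dd r .
\]
At $\lambda=0$ this equals $\frac12(|\dg|^2+1)\leq1$. Since $J''(0)=-R(\dg,V)V$, its first two derivatives at $\lambda=0$ are the integrands of \eqref{first} and \eqref{second}.

By \eqref{sobolev}, the pair $(\dg,\xi)$ stays in a compact set depending only on $\ell$. Write $F=F_0+F_1+F_2$ with $F_i$ homogeneous of degree $i$ in $\dot V$, and expand $F_i$ in $\xi$ to order $2-i$. The total remainder is bounded by a constant times $|\xi|^3+|\xi|^2|\dot V|+|\xi||\dot V|^2$. Its integral is therefore bounded by a constant times $\sup|\xi|\cdot\|\xi\|^2$, and \eqref{sobolev} completes the proof.
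\end{proof}

\section{Magnetic curvature and directions of descent}\label{curv}

The next lemma is the only place where the curvature hypothesis enters. For an arc, $Q_\gamma$ and $\|\cdot\|$ are defined by the same integrals as for a loop.

\begin{lemma}\label{myers}
Let $\gamma:[0,b]\to M$ be a unit-speed magnetic geodesic with $b>a$. Then $Q_\gamma(\xi)<0$ for some variation $\xi$ with compact support in $(0,b)$.
\end{lemma}

\begin{proof}
For $V$ normal to $\dg$ put $\mathcal DV=(\dot V-\frac12\Omega V)^\perp$, where $\perp$ denotes the component normal to $\dg$. Differentiating $\langle V,\dg\rangle=0$ shows that $\dot V$ and $\Omega V$ have the same tangential component, and we take it as $h$:
\[
h=\langle\dot V,\dg\rangle=-\langle V,\Omega\dg\rangle=\langle\Omega V,\dg\rangle .
\]
The first line of the integrand in \eqref{second} becomes
\[
\Big|\dot V-\frac12\Omega V\Big|^2-\frac14|\Omega V|^2-h^2=|\mathcal DV|^2-\frac14|\Omega V|^2-\frac34\langle V,\Omega\dg\rangle^2 .
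\]
As $\Omega$ is antisymmetric, $\mathcal D$ is a metric connection on the normal bundle of $\gamma$. Let $E_1,\dots,E_{n-1}$ be a $\mathcal D$-parallel orthonormal frame. For $f\in C^\infty_c(0,b)$, let $\xi_i$ be the variation with $V=fE_i$ and $h$ as above. By \eqref{sec},
\[
\sum_{i=1}^{n-1}Q_\gamma(\xi_i)=\int_0^b\big\{(n-1)\dot f^2-\Ric^\Omega(\dg)f^2\big\}\dd t\leq(n-1)\int_0^b\Big\{\dot f^2-\frac{\pi^2}{a^2}f^2\Big\}\dd t .
\]
Since $b>a$, the right side is negative when $f$ is $H^1$-close to $\sin(\pi t/b)$.
\end{proof}

\begin{lemma}\label{descent}
Suppose that no contractible closed magnetic geodesic has unit speed and period at most $2a$. Then for each $\ell>0$ there is $\delta>0$ such that every smooth contractible loop $\gamma:\R/T\Z\to M$ with
\[
T\geq\ell,\qquad|\dg|\leq1,\qquad T-L(\gamma)\leq\delta
\]
has one of the following properties:
\begin{itemize}
\item[(i)] there is a variation $\xi$ with $\|\xi\|<1$ and $\eta_\gamma(\xi)<-\delta$;
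\item[(ii)] there are variations $\xi^0$ and $\xi^1$, supported in $(0,T/2)$ and $(T/2,T)$ respectively, with $\|\xi^i\|<1$ and $Q_\gamma(\xi^i)<-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\gamma_j$ for $\delta=1/j$, with periods $T_j\to T\in[\ell,+\infty]$. We regard them as periodic curves on $\R$ and pass to subsequences freely.

We first show that $\gamma_j$ converges to a magnetic geodesic. Since (i) fails, the Riesz theorem represents $V\mapsto\eta_{\gamma_j}(V,0)$ by a periodic $H^1$ field $G_j$ of norm at most $1/j$:
\[
\int_0^{T_j}\big\{\langle\dg_j,\dot V\rangle+\langle\Omega\dg_j,V\rangle\big\}\dd t=\int_0^{T_j}\big\{\langle\dot G_j,\dot V\rangle+\langle G_j,V\rangle\big\}\dd t .
\]
In terms of $P_j=\dg_j-\dot G_j$, this says that
\begin{equation}\label{ode}
\dg_j=P_j+\dot G_j,\qquad\dot P_j=\Omega\dg_j-G_j ,
\end{equation}
the second equation holding in the weak sense. Because $T_j\geq\ell$, we have $G_j\to0$ uniformly by \eqref{sobolev}, $\dot G_j\to0$ in $L^2_{\rm loc}$, and $|\dg_j|\to1$ in $L^1_{\rm loc}$. Thus $\dot P_j$ is uniformly bounded and $P_j$ is bounded in $L^2_{\rm loc}$, hence locally uniformly bounded. By the Arzel\`a--Ascoli theorem, the curves $(\gamma_j,P_j)$ in $TM$ converge locally uniformly to a curve $(\gamma,P)$. By \eqref{ode}, $\dg_j\to P$ in $L^2_{\rm loc}$, and we may assume that this convergence also holds almost everywhere. Passing to the limit in \eqref{ode}, in local coordinates, gives $\dg=P$ and $\dot P=\Omega P$, with $|P|=1$. So $\gamma$ is a unit-speed magnetic geodesic.

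If $T\leq2a$, then $\gamma$ is $T$-periodic. It is also contractible, being a uniform limit of contractible loops, and this contradicts our assumption. Hence we can fix $b$ with $a<b<T/2$. Lemma~\ref{myers} gives a variation $\xi=(V,h)$ of $\gamma$, supported in $(0,b)$, with $Q_\gamma(\xi)<0$. After scaling, $\|\xi\|<1$. Write $V(t)=X(t,\gamma(t))$, where $X$ is a smooth time-dependent vector field on $M$ vanishing for $t$ outside a compact subset of $(0,b)$. For large $j$ we have $b<T_j/2$, so
\[
\xi^0_j(t)=\big(X(t,\gamma_j(t)),h(t)\big)
\]
defines a variation of $\gamma_j$ supported in $(0,T_j/2)$. The integrands of $\|\xi_j^0\|^2$ and $Q_{\gamma_j}(\xi_j^0)$ are fixed continuous functions of $(t,\dg_j(t))\in[0,b]\times TM$. By bounded convergence, $\|\xi^0_j\|\to\|\xi\|<1$ and $Q_{\gamma_j}(\xi^0_j)\to Q_\gamma(\xi)<0$.

The shifted loops $\gamma_j(\cdot+T_j/2)$ also fail (i). The same argument applied to them yields, along a further subsequence, variations $\xi_j^1$ of $\gamma_j$ supported in $(T_j/2,T_j)$, with norm less than $1$ and with $Q_{\gamma_j}(\xi^1_j)$ tending to a negative limit. Hence (ii) holds for large $j$, a contradiction.
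\end{proof}

\section{Minimax below $c$ and proof of Theorem A (and Theorem A1)}\label{proof}

\subsection{Minimax geometry}

Let $S^1=\R/\Z$. A \emph{sweepout} is a smooth map $u:[0,1]\times S^1\to M$ whose first loop $u_0$ is constant, where $u_s=u(s,\cdot)$. Its action is the continuous function
\[
S_u(s)=L(u_s)+\int_{[0,s]\times S^1}u^*\sigma .
\]
We call $u$ \emph{admissible} if $S_u(1)<0$, and we set
\[
m=\inf_{u\text{ admissible}}\ \max_{[0,1]}S_u .
\]

\begin{lemma}\label{minimax}
We have $0<m<+\infty$. Moreover, there is $\ell>0$ such that, for every admissible $u$ with $\max S_u<5m/4$,
\[
S_u(s)\geq m/2\quad\Longrightarrow\quad L(u_s)\geq\ell .
\]
\end{lemma}

\begin{proof}
If $\sigma$ is weakly exact, then $\frac12<c$ gives a contractible loop $\gamma$ with $\mathcal A_{1/2}(\gamma)<0$, and by density we may take it smooth. Since $|\dg|\leq\frac12(|\dg|^2+1)$, a smooth capping disk written in polar coordinates is an admissible sweepout. If $\sigma$ is not weakly exact, it has negative integral over some smooth sphere, and the parallels of this sphere form an admissible sweepout. So $m<+\infty$.

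Choose $\ell_0>0$ with $\ell_0\|\sigma\|_\infty\leq\frac12$, and so small that each $\exp_p$ is a $\sqrt2$-bi-Lipschitz diffeomorphism from the ball of radius $\ell_0$ onto its image. A smooth loop $x:S^1\to M$ with $L(x)\leq\ell_0$ is the last loop of its \emph{cone}
\[
\hat x(r,\theta)=\exp_{x(0)}\big(r\exp_{x(0)}^{-1}x(\theta)\big).
\]
This sweepout satisfies $|\partial_r\hat x|\leq L(x)/2$ and $|\partial_\theta\hat x|\leq2|\partial_\theta x|$. Hence $\int|\hat x^*\sigma|\leq\|\sigma\|_\infty L(x)^2\leq L(x)/2$, and
\begin{equation}\label{cone}
\max S_{\hat x}\leq3L(x),\qquad S_{\hat x}(1)\geq L(x)/2 .
\end{equation}

Let $u$ be admissible. If $L(u_{s'})\leq\ell_0$ for all $s'\leq s$, then Stokes' theorem, applied to the family of cones over these loops, gives $S_u(s)=S_{\hat u_s}(1)\geq L(u_s)/2$. As $S_u(1)<0$, there must be a first $s$ with $L(u_s)=\ell_0$, and there $S_u(s)\geq\ell_0/2$. Thus $m\geq\ell_0/2$.

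Put $\ell=\min\{\ell_0,m/12\}$, and suppose that $\max S_u<5m/4$, $S_u(s)\geq m/2$ and $L(u_s)<\ell$. Form a new sweepout by following the cone $\hat u_s$ and then $u|_{[s,1]}$, pausing at the junction to make it smooth. By \eqref{cone}, its action is less than $m/4$ along the cone. At the loop $u_{s'}$, $s'\geq s$, its action is
\[
S_u(s')-S_u(s)+S_{\hat u_s}(1)<S_u(s')-m/4 .
\]
So the new sweepout is admissible and its maximal action is less than $m$, which is impossible.
\end{proof}

\subsection{Proof of Theorem A}

Suppose that the required orbit does not exist. Take $\ell$ from Lemma~\ref{minimax}, and then $C$ and $\delta$ from Lemmas~\ref{taylor} and~\ref{descent}. Fix $\rho\in(0,1)$ so small that
\begin{equation}\label{constants}
\eps:=C\rho^3\leq\frac1{16}\min\{\delta\rho^2,m\},
\end{equation}
and choose an admissible $u$ with $\max S_u<m+\eps$. We shall deform $u$ into an admissible sweepout whose action is everywhere less than $m$. Consider the compact set $K$ and the open set $U$ given by
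\[
K=\{S_u\geq3m/4\}\ \subset\ U=\{S_u>m/2\}\ \subset\ (0,1).
\]

\medskip\noindent\emph{Step 1: parametrization.}
Parametrize each $u_s$ by $t=\int_0^\theta(|\partial_\theta u|^2+\eps^2)^{1/2}\dd\theta$. This gives a smooth family of contractible loops $\gamma_s:\R/T_s\Z\to M$ with
\[
|\dg_s|\leq1,\qquad L(u_s)\leq T_s\leq L(u_s)+\eps .
\]
Reparametrizing the loops does not change $S_u$, so we may assume that $u(s,\theta)=\gamma_s(T_s\theta)$. Since $\eps\leq m/4$ and $\eps\leq\delta$, Lemma~\ref{minimax} shows that Lemmas~\ref{taylor} and~\ref{descent} apply to $\gamma_s$ for every $s\in U$. A smooth section $\xi$ of $u^*TM\oplus\R$ restricts to a variation $\xi(s)$ of each $\gamma_s$. The quantities $\|\xi(s)\|$, $\eta_s(\xi):=\eta_{\gamma_s}(\xi(s))$ and $Q_s(\xi):=Q_{\gamma_s}(\xi(s))$ are continuous in $s$.

\medskip\noindent\emph{Step 2: gluing the directions of descent.}
Apply Lemma~\ref{descent} at a point of $K$. In case (ii), change the signs of $\xi^0,\xi^1$ if necessary so that $\eta\leq0$ on both. Extend the variations to sections by parallel transport in $s$, keeping $h$ independent of $s$. By continuity, $K$ is covered by open intervals $I\subset U$, each carrying two sections $\xi^0,\xi^1$ with $\|\xi^i(s)\|<1$ on $I$, and each of one of two types:
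\begin{itemize}
\item[(i)] $\xi^0=\xi^1$, and $\eta_s(\xi^i)<-\delta$ for all $s\in I$;
\item[(ii)] $\xi^0$ and $\xi^1$ are supported in $\{0<\theta<\frac12\}$ and $\{\frac12<\theta<1\}$ respectively, and $\eta_s(\xi^i)<\eps$ and $Q_s(\xi^i)<-\delta$ for all $s\in I$.
\end{itemize}
Let $\chi_0,\dots,\chi_N$ be a smooth partition of unity on $[0,1]$ with $\operatorname{supp}\chi_j\subset(\frac{j-1}N,\frac{j+1}N)$. For $N$ large, each support which meets $K$ lies in one of the intervals $I$. For such an index $j$ choose one such interval, and let $\xi_j$ be its section $\xi^0$ if $j$ is even and its section $\xi^1$ if $j$ is odd. Discard the remaining indices and put
\[
\xi=(V,h)=\sum_j\chi_j\xi_j=\xi'+\xi'' ,
\]
where $\xi'$ and $\xi''$ collect the terms of type (i) and of type (ii). The section $\xi$ vanishes for $s\notin U$.

Fix $s\in U$, and let $\alpha$ and $\beta$ be the sums of the weights $\chi_j(s)$ occurring in $\xi'$ and in $\xi''$. Then $\alpha+\beta\leq1$, with equality if $s\in K$. Also $\|\xi'(s)\|\leq\alpha$, $\|\xi''(s)\|\leq\beta$, and
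\begin{equation}\label{eta}
\eta_s(\xi)\leq-\alpha\delta+\eps .
\end{equation}
At most two weights are nonzero at $s$, and their indices are consecutive. So $\xi''(s)$ has at most two terms, and \emph{if there are two, they are supported in opposite halves of the loop}. There is therefore no cross term in $Q_s(\xi'')$, and $Q_s(\xi'')\leq-\delta\beta^2/2$. By the first claim of Lemma~\ref{taylor},
\begin{equation}\label{Q}
Q_s(\xi)=Q_s(\xi'')+Q_s(\xi',\xi+\xi'')\leq-\frac{\delta\beta^2}2+2C\alpha .
\end{equation}

\medskip\noindent\emph{Step 3: the new sweepout.}
Let $\tilde u=\exp_u(\rho V)$, and let $\Gamma_s(r,\theta)=\exp_{u(s,\theta)}(r\rho V(s,\theta))$ be the cylinder from $u_s$ to $\tilde u_s$. Since $V$ vanishes at $s=0$, the map $\tilde u$ is a sweepout, and Stokes' theorem gives
\[
S_{\tilde u}(s)=S_u(s)-L(u_s)+L(\tilde u_s)+\int\Gamma_s^*\sigma .
\]
For $s\notin U$ we get $S_{\tilde u}(s)=S_u(s)\leq m/2$. In particular $\tilde u$ is admissible. For $s\in U$, apply \eqref{expansion} to $\rho\xi(s)$, and use $T_s-L(u_s)\leq\eps$ together with \eqref{eta} and \eqref{Q}:
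\begin{align*}
S_{\tilde u}(s)&\leq S_u(s)+\eps+\rho\,\eta_s(\xi)+\frac{\rho^2}2Q_s(\xi)+C\rho^3\\
&\leq S_u(s)+3\eps-\alpha\rho(\delta-C\rho)-\frac{\delta\rho^2}4\beta^2\\
&\leq S_u(s)+3\eps-\frac{\delta\rho^2}4\big(2\alpha+\beta^2\big).
\end{align*}
The last line holds because \eqref{constants} gives $C\rho\leq\delta/16$, so that $\delta-C\rho\geq\delta\rho/2$.

If $s\in U\setminus K$, then $S_{\tilde u}(s)<3m/4+3\eps<m$. If $s\in K$, then $\beta=1-\alpha$ and $2\alpha+\beta^2=1+\alpha^2\geq1$, so
\[
S_{\tilde u}(s)<m+4\eps-\frac{\delta\rho^2}4\leq m .
\]
Hence $\max S_{\tilde u}<m$. This contradicts the definition of $m$ and proves Theorem~A. \qed

\subsection{Proof of Theorem A1}

We now drop the normalization of the energy. The last two terms of \eqref{sec} contribute
\[
\frac34|\Omega v|^2+\frac14\sum_{i=1}^{n-1}|\Omega e_i|^2
\]
to $\Ric^\Omega_k(v)$. This is independent of $k$, and it has a positive minimum on the unit tangent bundle when $\sigma$ has no zeros. The other terms are $O(\sqrt k)$ as $k\to0$, so $\Ric^\Omega_k>0$ for small $k$.

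It remains to see that $c>0$, and we may assume that $\sigma$ is weakly exact. Take a small embedded disk $D$ with $\int D^*\sigma<0$. Its boundary, run at speed $\sqrt{2k}$, has action $\sqrt{2k}\,L(\partial D)+\int D^*\sigma$, which is negative for all small $k$. Thus $c>0$, and Theorem~A applies to every small $k$. \qed

\begin{thebibliography}{99}

\bibitem{AB} L.~Asselle and G.~Benedetti, \emph{The Lusternik--Fet theorem for autonomous Tonelli Hamiltonian systems on twisted cotangent bundles}, J. Topol. Anal. \textbf{8} (2016), 545--570.

\bibitem{As} V.~Assenza, \emph{Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, Int. Math. Res. Not. IMRN \textbf{2024}, no.~21, 13586--13610; arXiv:2309.03159.

\bibitem{ABM} V.~Assenza, G.~Benedetti and L.~Macarini, \emph{Periodic magnetic geodesics with every low energy: existence and localization}, arXiv:2609.21931.

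\bibitem{AT} V.~Assenza and G.~Testolina, \emph{Electromagnetic curvature via Jacobi--Maupertuis and beyond}, arXiv:2510.27514.

\bibitem{BT} A.~Bahri and I.~A.~Taimanov, \emph{Periodic orbits in magnetic fields and Ricci curvature of Lagrangian systems}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2697--2717.

\bibitem{CD} T.~H.~Colding and C.~De~Lellis, \emph{The min-max construction of minimal surfaces}, Surveys in Differential Geometry VIII, International Press, 2003, 75--107.

\bibitem{Con} G.~Contreras, \emph{The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 321--395.

\bibitem{FG} G.~Fang and N.~Ghoussoub, \emph{Second-order information on Palais--Smale sequences in the mountain pass theorem}, Manuscripta Math. \textbf{75} (1992), 81--95.

\bibitem{GG} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Periodic orbits of twisted geodesic flows and the Weinstein--Moser theorem}, Comment. Math. Helv. \textbf{84} (2009), 865--907.

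\bibitem{Mer} W.~J.~Merry, \emph{Closed orbits of a charge in a weakly exact magnetic field}, Pacific J. Math. \textbf{247} (2010), 189--212.

\bibitem{Pit} J.~T.~Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem{Str} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. \textbf{20} (1990), 49--58.

\bibitem{Ush} M.~Usher, \emph{Floer homology in disk bundles and symplectically twisted geodesic flows}, J. Mod. Dyn. \textbf{3} (2009), 61--101.

\end{thebibliography}

\end{document}
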